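\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\GT{\mathbb{GT}}
\newcommand\bm{\mathbf m}
\newcommand\bn{\mathbf n}
\newcommand\ii{\mathbf i}
\newcommand\eps{\epsilon}
\newcommand\LL{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ent}{ent}

\title[Schur functions and limit shapes for arbitrary weights]{Schur functions and limit shapes on contracting square-hexagon lattices with arbitrary weights and boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

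\begin{document}

\begin{abstract}
We determine the limit shape of perfect matchings on a contracting square-hexagon lattice, and the corresponding asymptotics of Schur polynomials, for every boundary condition and all row weights bounded away from $0$ and $\infty$, periodic or not. The answer is given by a family of pairs of analytic functions, which we prove to exist and to be essentially unique. For periodic weights and piecewise boundary conditions the frozen boundary is a union of cloud curves. We find the exact threshold on the ratios of the weights at which the liquid region breaks into the maximal number of components.
\end{abstract}

\maketitle

\section{Introduction}

The Schur polynomial $s_\lambda(x_1,\dots,x_N)$ is the generating function of interlacing arrays with a prescribed row $\lambda$. Up to an explicit factor, it is also the partition function of the dimer model on a contracting square-hexagon lattice, with boundary condition $\lambda$ and edge weights $x_i$ \cite{BL}. Its behavior for large $N$ is therefore closely tied to the limit shape of that model.

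When all the $x_i$ are equal, both are known for general boundary conditions; see \cite{GM,GP,BG} for the polynomials and \cite{Pe,DM,BG,BK} for the limit shapes. For unequal weights, general theory provides a variational problem \cite{CKP,KOS,GZ,GH}, whose Euler--Lagrange equation is the complex Burgers equation \cite{Ma,KO}. The regularity of its solutions is studied in \cite{ADPZ}. What remains is to identify the solution selected by a given boundary condition, and to find the components of its liquid region.

This has been done in special cases. Staircase partitions and their perturbations are treated in \cite{BL,Li2}. For piecewise boundary conditions and weights of period $n$, Li \cite{Li} found the limit shape and proved that the frozen boundary consists of $n$ disjoint cloud curves. Her argument isolates one term in an expansion of $s_\lambda$. It requires the ratios of the weights to be at least $e^{\alpha N}$, and $\lambda$ to have macroscopic jumps at the multiples of $N/n$. The result on the frozen boundary also allows at most one row of squares per period. Disconnected liquid regions for more rows of squares, still with exponentially small weights, are obtained in \cite{Li3}; see \cite{Li4} for rail-yard graphs. With fixed weights, Charlier, Duits, Kuijlaars and Lenells \cite{CDKL} solved the regular hexagon with two alternating weights, and found that the liquid region splits when their ratio reaches $9$. A similar transition for Brownian paths is studied in \cite{DK}, and other families of periodically weighted domains in \cite{BB,BBG}.

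The purpose of this paper is to remove these restrictions. We obtain the limit shape for an arbitrary limiting boundary measure, arbitrary bounded weights and any arrangement of rows of squares and hexagons. For periodic weights the answer is the solution of a finite system of equations, and the liquid region has $n$ components exactly when $n-1$ explicit inequalities hold. The hypothesis $e^{\alpha N}$ is thus replaced by a sharp constant. Our general formula for Schur polynomials concerns real variables. Complex variables, and ratios tending to infinity at any speed, are covered in the setting of \cite{Li} by Proposition \ref{p:large}.

The main new step is a system of two integral equations for the boundary parametrization of a liquid component, which can be solved for all data. We then check that every solution gives the maximizer in the variational principle of \cite{CKP}. The description by characteristics comes from \cite{KO}, and related verifications of optimality appear in \cite{ADPZ,BB}. We also use concentration compactness \cite{Lio}, and Denjoy--Wolff points as they are used in free probability \cite{BBH}.

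Section \ref{s:main} contains the definitions and the statements. We solve the integral equations in Section \ref{s:exist}, and turn a solution into a solution of the Burgers equation in Section \ref{s:char}. Section \ref{s:limit} proves the limit shape theorem, and Section \ref{s:schur} the asymptotics of Schur polynomials. Section \ref{s:frozen} treats periodic weights and ends with two examples.

\section{Main Results}\label{s:main}

In this section, we describe the model and the functions that solve it, and then state the theorems. We write $\HH$ for the upper half-plane, $|\sigma|$ for the mass of a measure $\sigma$, and $G_\sigma(t)=\int\frac{\sigma(ds)}{t-s}$.

\subsection{Partitions and the dimer model}

Let $\GT_k^+$ be the set of partitions with $k$ nonnegative parts. The \emph{particles} of $\mu\in\GT_k^+$ are the integers $\ell_i=\mu_i+k-i$. Its \emph{counting measure} is $\frac1N\sum_i\delta_{\ell_i/N}$; we use the same scale $N$ on all rows. We write $\mu\prec\tilde\mu$, respectively $\mu\prec'\tilde\mu$, if $\tilde\mu/\mu$ is a horizontal, respectively vertical, strip.

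A contracting square-hexagon lattice is specified by a boundary partition $\lambda\in\GT_N^+$ and the set $I_2\subset\{1,\dots,N\}$ of rows made of squares. By \cite[Theorem 2.13]{BL}, its perfect matchings correspond to the sequences
\[
\lambda=\mu^{(0)}\prec'\tilde\mu^{(1)}\succ\mu^{(1)}\prec'\cdots\prec'\tilde\mu^{(N)}\succ\mu^{(N)}=\emptyset ,
\]
where $\mu^{(i-1)},\tilde\mu^{(i)}\in\GT^+_{N-i+1}$, and $\tilde\mu^{(i)}=\mu^{(i-1)}$ for $i\notin I_2$. The probability of a matching is proportional to
\[
\prod_{i=1}^N x_i^{|\tilde\mu^{(i)}|-|\mu^{(i)}|}\prod_{i\in I_2}y_i^{|\tilde\mu^{(i)}|-|\mu^{(i-1)}|}.
\]
All the data may depend on $N$.

\begin{assumption}\label{ap}
There is a constant $C$ such that $\lambda_1\le CN$ and $C^{-1}\le x_i,y_i\le C$. The counting measure of $\lambda$ converges weakly to $\bm$. For each $\kappa\in[0,1]$,
\[
\frac1N\sum_{i\le\kappa N}\delta_{\log x_i}\to\nu^\kappa,\qquad
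\frac1N\sum_{i\le\kappa N,\ i\in I_2}\delta_{\log y_i}\to\omega^\kappa .
\]
\end{assumption}

Given the bounds, these limits always exist along a subsequence. We put $\nu=\nu^1$. The measure $\bm$ has a density $\rho_0\le1$.

\subsection{Blocks and chains}

\begin{definition}
A \emph{block} is a pair of functions
\begin{equation}\label{block}
A(\zeta)=a^-+\int\frac{\zeta}{\zeta+q}\,\alpha(dq),\qquad
B(\zeta)=b^-+\int\frac{\zeta}{\zeta+p}\,\beta(dp),
\end{equation}
where $a^-,b^-\in\RR$ and $\alpha,\beta$ are nonzero finite positive measures on $(0,\infty)$. Its \emph{box} is $(a^-,a^+)\times(b^-,b^+)$, where $a^+=A(\infty)$ and $b^+=B(\infty)$. It \emph{carries} the two images of the measure
\begin{equation}\label{coupling}
\frac{pq}{(p+q)^2}\,\beta(dp)\,\alpha(dq)
\end{equation}
under $A(p)$ and under $B(q)$. These are $A_*(pA'(p)\beta(dp))$ and $B_*(qB'(q)\alpha(dq))$.

A \emph{chain} for $(\nu,\bm)$ is a finite or countable totally ordered family of blocks $(A_j,B_j)$, carrying measures $(\nu_j,\bm_j)$, with the following properties. The boxes lie in a bounded set; $a_j^+\le a_l^-$ and $b_j^+\le b_l^-$ whenever $j<l$; and $\sum_j\nu_j=\nu$, $\sum_j\bm_j=\bm$.
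\end{definition}

For a block of a chain, put $Z_j=e^{A_j}$ and $T_j(\zeta)=B_j(-\zeta)$. Since $\bm_j$ is the restriction of $\bm$ to $(b_j^-,b_j^+)$,
\begin{equation}\label{alpha}
\alpha_j(dq)=\rho_0(B_j(q))\,\frac{dq}{q},\qquad\text{and hence}\qquad 0<\Im A_j(\zeta)<\arg\zeta\quad(\zeta\in\HH).
\end{equation}
In particular, $Z_j$ maps $\HH$ into $\HH$.

\begin{theorem}\label{t:chain}
A chain for $(\nu,\bm)$ exists. It is unique up to composing each pair $(A_j,T_j)$ with a conformal automorphism of $\HH$.
\end{theorem}

Existence is proved in Section \ref{s:exist}, and uniqueness in Section \ref{s:limit}.

\subsection{Limit shape and Schur functions}

Fix any chain, and define
\begin{equation}\label{RX}
R^\kappa(z)=\int\frac{z\,\nu^\kappa(ds)}{e^s-z}+\int\frac{z\,\omega^\kappa(ds)}{e^{-s}+z},\qquad
X_j^\kappa(\zeta)=T_j(\zeta)+R^\kappa(Z_j(\zeta)).
\end{equation}
Call the block $j$ \emph{idle} if $\bm_j$ is Lebesgue measure on an interval and, for some $\kappa$, we have $\nu^\kappa=\nu_j$ and $\omega^\kappa=0$. At most one block is idle. Let $\LL$ be the set of $(\chi,\kappa)\in\RR\times(0,1)$ such that
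\begin{equation}\label{chareq}
X_j^\kappa(\zeta)=\chi\quad\text{for some non-idle $j$ and some }\zeta\in\HH .
\end{equation}

\begin{theorem}\label{t:shape}
Let Assumption \ref{ap} hold and let $\kappa\in(0,1)$.
\begin{enumerate}
\item There is a measure $\bm^\kappa$ such that the counting measure of $\mu^{(\lfloor\kappa N\rfloor)}$ lies in any given weak neighborhood of $\bm^\kappa$ with probability at least $1-e^{-cN^2}$, for some $c>0$ and all large $N$. Its moments are
\begin{equation}\label{moments}
\int\chi^k\,\bm^\kappa(d\chi)=-\frac1{\pi(k+1)}\sum_j\Im\int_0^{\ii\infty}X_j^\kappa(\zeta)^{k+1}A_j'(\zeta)\,d\zeta .
\end{equation}
\item If $(\chi,\kappa)\in\LL$, the solution $(j,\zeta)$ of \eqref{chareq} is unique, and the density of $\bm^\kappa$ at $\chi$ is $\frac1\pi\Im A_j(\zeta)\in(0,1)$. At almost every other $\chi$ the density is $0$ or $1$.
\item The liquid region $\LL$ is open. It has one connected component $\LL_j$ for each non-idle block, and $(\chi,\kappa)\mapsto\zeta$ is a homeomorphism from $\LL_j$ onto $\HH$.
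\end{enumerate}
\end{theorem}

Theorem \ref{t:shape} is proved in Section \ref{s:limit}. Next let
\[
V_j(\zeta)=T_j(\zeta)+\int\frac{Z_j(\zeta)}{e^s-Z_j(\zeta)}\,\nu(ds).
\]
We shall see that $V_j$ extends analytically to $(0,\infty)$, and that $V(A_j(p))=V_j(p)$ defines a bounded nondecreasing function $V$ on $\bigcup_j(a_j^-,a_j^+)$. Extend $V$ monotonically to $\RR$.

\begin{theorem}\label{t:schur}
Let Assumption \ref{ap} hold, and let $x_1,\dots,x_k$ and $u_1,\dots,u_k>0$ be independent of $N$. Suppose that for each $l\le k$, either
\begin{enumerate}
\item[(a)] the value $x_l$ occurs at least $cN$ times for some $c>0$, and $u_l$ is close enough to $1$; or
\item[(b)] the interval between $\log x_l$ and $\log(u_lx_l)$ lies in $\supp\nu$.
\end{enumerate}
Then
\begin{equation}\label{schur}
\frac1N\log\frac{s_\lambda(u_1x_1,\dots,u_kx_k,x_{k+1},\dots,x_N)}{s_\lambda(x_1,\dots,x_N)}-\sum_{l=1}^k\int_{\log x_l}^{\log(u_lx_l)}V(a)\,da\longrightarrow0 .
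\end{equation}
\end{theorem}

Theorem \ref{t:schur} is proved in Section \ref{s:schur}.

\subsection{Periodic weights}

Now let the weights and $I_2$ be periodic and independent of $N$. Let $\xi_1<\dots<\xi_n$ be the distinct values of the $x_i$, with frequencies $\theta_1,\dots,\theta_n$. Let $m\ge0$ be the number of distinct values of the $y_i$. Then $R^\kappa=\kappa R$ for a rational function $R$ of degree $n+m$. We exclude the case in which $m=0$ and $\bm$ is Lebesgue measure on one interval, where $\LL$ is empty. No block is then idle.

A block now carries a group of consecutive atoms $\theta_i\delta_{\log\xi_i}$, and $\beta=\sum_i r_i\delta_{p_i}$. The measure $\alpha$ is given by \eqref{alpha}, so the unknowns are the numbers $a^-,b^-,p_i,r_i$. The equations are
\[
A(p_i)=\log\xi_i,\qquad r_ip_iA'(p_i)=\theta_i,\qquad \bm((-\infty,b^-])=\nu((-\infty,a^-]).
\]
By Theorem \ref{t:chain}, exactly one division of the atoms into groups admits a solution that forms a chain.

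Cut $\bm$, from left to right, into pieces $\bn_1,\dots,\bn_n$ of masses $\theta_1,\dots,\theta_n$. For $i<n$ let
\[
\Delta_i=\min\left\{\int\frac{(\bn_i+\bn_{i+1})(ds)}{|t-s|}\ :\ \max\supp\bn_i\le t\le\min\supp\bn_{i+1}\right\}\in(0,\infty].
\]

\begin{theorem}\label{t:threshold}
The liquid region has at most $n$ components. It has exactly $n$ if and only if
\begin{equation}\label{threshold}
\xi_{i+1}/\xi_i\ge e^{\Delta_i}\qquad\text{for all }i<n .
\end{equation}
In that case $\LL_i$ is the set where
\[
\chi=t+\kappa R\big(\xi_ie^{G_{\bn_i}(t)}\big)
\]
has a root with $\Im t<0$, and the density there is $\frac1\pi\Im G_{\bn_i}(t)$. If all the $\Delta_i$ are infinite, the liquid region is connected for every choice of the $\xi_i$ and $y_i$.
\end{theorem}

Following \cite{KO}, a real plane curve of degree $d$ is \emph{winding} if it meets every real line in at least $d-2$ real points, and meets every real line through some fixed point in $d$ real points, counted with multiplicity. Its dual is a \emph{cloud curve} of class $d$.

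\begin{theorem}\label{t:cloud}
Suppose also that $\bm$ is Lebesgue measure on a finite union of disjoint closed intervals. Then each $\bm_j$ consists of some number $s_j$ of these intervals, and $\partial\LL_j$ is a cloud curve of class $(n+m)s_j$. With $P_j=R\circ Z_j$, it has the rational parametrization
\begin{equation}\label{param}
\kappa=-\frac{T_j'(\zeta)}{P_j'(\zeta)},\qquad \chi=T_j(\zeta)+\kappa P_j(\zeta),\qquad\zeta\in\RR\cup\{\infty\}.
\end{equation}
The frozen boundary consists of $n$ pairwise disjoint cloud curves if and only if all the inequalities \eqref{threshold} are strict.
\end{theorem}

Theorems \ref{t:threshold} and \ref{t:cloud} are proved in Section \ref{s:frozen}.

\section{Existence of a chain}\label{s:exist}

In this section, we solve the problem with one block for regular data, and then pass to the limit. Except in Lemma \ref{l:gauge} we use the variable $u=\log\zeta$, keeping the names $A,B,\alpha,\beta$. Let $K(u)=e^u/(1+e^u)^2$. This function is even, has integral $1$, and satisfies $|K'|\le K\le e^{-|u|}$. Formula \eqref{block} becomes
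\[
A'=K*\alpha,\qquad B'=K*\beta,
\]
and the block carries $A_*(A'\beta)$ and $B_*(B'\alpha)$.

\begin{lemma}\label{l:regular}
Let $f,g$ be Lipschitz probability densities, positive on $(-M,M)$ and zero elsewhere. There is a block carrying $(g(s)ds,f(t)dt)$.
\end{lemma}

\begin{proof}
Let $F_f,F_g$ be the distribution functions, and let $C_0$ bound $f$ and $g$. Consider the pairs $(A,B)$ of nondecreasing $C_0$-Lipschitz functions on $\RR$ with $A(0)=0$ and $|B(0)|\le M'$. They form a convex set, compact for locally uniform convergence. For such a pair put $\alpha=f\circ B$, $\beta=g\circ A$, and
\[
\Phi(u)=F_f(B(u))-F_g(A(u))-\iint_{s<u<r}K(r-s)\big[\alpha(s)\beta(r)-\beta(s)\alpha(r)\big]\,ds\,dr .
\]
Map $(A,B)$ to the pair $(\tilde A,\tilde B)$ with derivatives $K*\alpha$ and $K*\beta$, where $\tilde A(0)=0$ and $\tilde B(0)$ is the point of $[-M',M']$ nearest to $B(0)-\Phi(0)$. This is a continuous map of the set into itself. By the Schauder--Tychonoff theorem it has a fixed point $(A,B)$.

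Suppose $B(0)=M'$. Then $\alpha$ vanishes on $[-(M'-M)/C_0,\infty)$. For large $M'$ the double integral at $u=0$ is therefore small, and $\Phi(0)$ is close to $1-F_g(0)>0$. This gives $\tilde B(0)<M'$, a contradiction. The case $B(0)=-M'$ is symmetric. Hence $\Phi(0)=0$. The derivative of the double integral is $\alpha\,(K*\beta)-\beta\,(K*\alpha)=\alpha B'-\beta A'$, so $\Phi$ vanishes identically.

As $u\to\infty$, the functions $\alpha$ and $\beta$ have limits, so the double integral tends to $0$. Thus $F_f(B(\infty))=F_g(A(\infty))>0$. If this value were less than $1$, then $A$ would be bounded above while $A'\to f(B(\infty))>0$. So $A(\infty),B(\infty)\ge M$.

If $A(\infty)=\infty$, then $\beta$ vanishes for large $u$, and $B(\infty)-B(u)=O(e^{-u})$. Since $f$ is Lipschitz and $f(B(\infty))=0$, we get $\alpha(u)=O(e^{-u})$. Then $A'$ is integrable at $+\infty$, a contradiction. The same arguments apply to $B$, and at $-\infty$. Hence $\alpha$ and $\beta$ are integrable and $(A,B)$ is a block. The ranges of $A$ and $B$ contain $(-M,M)$, and a change of variables shows that the block carries the given measures.
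\end{proof}

\begin{lemma}\label{l:gauge}
The block in Lemma \ref{l:regular} can be chosen with its box in $[-M-1,M+1]^2$.
\end{lemma}

\begin{proof}
We use the variable $\zeta$. Suppose $a^+>M$ and $b^+>M$. Then $p_*=\sup\supp\beta$ and $q_*=\sup\supp\alpha$ are finite, with $A(p_*)\le M$ and $B(q_*)\le M$. Therefore
\begin{equation}\label{product}
(a^+-M)(b^+-M)\le\iint\frac{q}{p_*+q}\,\frac{p}{q_*+p}\,\alpha(dq)\beta(dp)\le\iint\frac{pq\,\alpha(dq)\beta(dp)}{(p+q)^2}=1 .
\end{equation}
If $a^+>M+1$, choose $c>0$ with $A(1/c)=M+1$, so that $p_*<1/c$. Then $A(\frac\zeta{1+c\zeta})$ and $B(\frac\zeta{1-c\zeta})$ form a block. Its measures are the images of $\frac{\alpha(dq)}{1+cq}$ under $q\mapsto\frac q{1+cq}$ and of $\frac{\beta(dp)}{1-cp}$ under $p\mapsto\frac p{1-cp}$. This substitution preserves \eqref{coupling}, the carried measures, and $a^-,b^-$. The new $a^+$ is $M+1$, so the new $b^+$ is at most $M+1$ by \eqref{product}. The case $b^+>M+1$ is symmetric. For the lower corner, apply the same argument to $(-A(1/\zeta),-B(1/\zeta))$.
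\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{t:chain}]
Approximate $(\nu,\bm)$ weakly by measures as in Lemma \ref{l:regular}, with $M$ fixed. Let $(A_k,B_k)$ be blocks given by Lemma \ref{l:gauge}, so that $|\alpha_k|,|\beta_k|\le2M+2$. The measure $\pi_k=A_k'\beta_k$ has mass $1$. Since $|A_k''|\le A_k'$, every unit interval $I$ satisfies $\pi_k(I)\le e\,\beta_k(I)\int_IA_k'$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\in\mathbb Z}\pi_k([i,i+1))^{1/2}\le\sqrt e\,(2M+2)=:C_1 .
\]
List these intervals by decreasing mass, and let $u_k^l$ be the left endpoint of the $l$th. Its mass is at most $C_1^2/l^2$, so the first $l$ intervals have total mass at least $1-C_1^2/l$.

Pass to a subsequence along which each difference $u_k^l-u_k^{l'}$ is eventually constant or tends to $\pm\infty$. Keep one index $j$ from each class of indices at bounded distance. Along a further subsequence, $\alpha_k$ and $\beta_k$, recentered at $u_k^j$, converge vaguely to measures $\alpha_j$ and $\beta_j$. The recentered $A_k$ and $B_k$ converge in $C^1_{\rm loc}$ to functions with $A_j'=K*\alpha_j$ and $B_j'=K*\beta_j$. Discard the indices with $\alpha_j=0$ or $\beta_j=0$, which carry no mass. The others are blocks, and their boxes are ordered because $A_k$ and $B_k$ are increasing.

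Windows of fixed size around different $u_k^j$ are eventually disjoint. Testing against nonnegative continuous functions gives $\sum_j\nu_j\le\nu$ and $\sum_j\bm_j\le\bm$. The mass estimate above gives $\sum_j|\nu_j|\ge1$, and $|\bm_j|=|\nu_j|$. So both inequalities are equalities.
\end{proof}

\section{From a chain to a solution of the Burgers equation}\label{s:char}

In this section, we fix an arbitrary chain and study the equation \eqref{chareq}. Let $\mathcal B$ be the class of functions of the form \eqref{block}, constants included. By \cite[Theorem 6.2]{SSV}, these are exactly the holomorphic functions on $\CC\setminus(-\infty,0]$ that have nonnegative imaginary part on $\HH$ and are real and bounded on $(0,\infty)$.

\subsection{A path through the blocks}

Choose $M$ so that the closure of the union of the boxes lies in $(-M,M)^2$. Take the closure of the union of the increasing diagonals of the boxes, add the points $(-M,-M)$ and $(M,M)$, and fill the gaps by segments. We obtain a curve that is nondecreasing in both coordinates. Let $\gamma_0$ be the compact set of its points that lie in no box.

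Replace the $j$th diagonal by the arc $(A_j(\ii r),T_j(\ii r))$, $0<r<\infty$. This arc has the same endpoints, and its length is at most $\frac\pi2(|\alpha_j|+|\beta_j|)$. The result is a rectifiable path $\gamma$ in $\CC^2$, whose points we denote by $(a,t)$.

\begin{lemma}\label{l:dom}
There is $d\in L^1(\nu)$ such that, for $\nu$-almost every $s$, we have $|e^a/(e^s-e^a)|\le d(s)$ at all points of $\gamma$.
\end{lemma}

\begin{proof}
Let $s=A_j(p)$. The number $pA_j'(p)=\int\frac{pq}{(p+q)^2}\alpha_j(dq)$ is at most $s-a_j^-$ and at most $a_j^+-s$. Hence $|a-s|\ge pA_j'(p)$ whenever $\Re a\notin(a_j^-,a_j^+)$. This covers all of $\gamma$ except the $j$th arc. On that arc,
\[
|A_j(\ii r)-A_j(p)|=|\ii r-p|\left|\int\frac{q\,\alpha_j(dq)}{(q+\ii r)(q+p)}\right|
\ge\frac12\int\frac{(r+p)\,q\,\alpha_j(dq)}{(r+q)(q+p)}\ge\frac12\,pA_j'(p).
\]
On $\gamma$, the coordinate $a$ is bounded and $0\le\Im a\le\pi/2$. So we may take $d(s)=C/(pA_j'(p))$, whose integral is $C\sum_j|\beta_j|$.
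\end{proof}

\begin{lemma}\label{l:rep}
Define $R$ and $X_j$ by \eqref{RX} from a positive measure $\nu'\le\nu$ and a finite positive measure $\omega$ of compact support.
\begin{enumerate}
\item There are finite positive measures $\beta_j'\le\beta_j$ and $\eta_j'$ on $(0,\infty)$ such that
\begin{equation}\label{rep}
X_j(\zeta)=X_j(0)+\int\frac{\zeta}{\zeta-p}\,\beta_j'(dp)+\int\frac{\zeta}{\zeta+p}\,\eta_j'(dp).
\end{equation}
The measure $\eta_j'$ increases with $(\nu',\omega)$, and $\beta_j'=0$ if $\nu'=\nu$.
\item $X_j$ is constant if and only if $\nu'=\nu_j$, $\omega=0$ and $\bm_j$ is Lebesgue measure on an interval.
\item The function $X=t+R(e^a)$ is continuous on $\gamma$, and real and nondecreasing on $\gamma_0$. In particular, the intervals $(X_j(0),X_j(\infty))$ are disjoint, and $\sum_j(|\beta_j'|+|\eta_j'|)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $Z_j/(e^{-s}+Z_j)$ belong to $\mathcal B$. So does $g_s=Z_j/(e^s-Z_j)$ for $s\notin[a_j^-,a_j^+]$. For $s=A_j(p)$ the latter function has a simple pole at $p$, and we put instead
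\[
g_s(\zeta)=\frac{Z_j(\zeta)}{e^s-Z_j(\zeta)}+\frac1{pA_j'(p)}\,\frac\zeta{\zeta-p}.
\]
This removes an atom from the Nevanlinna representation, so $g_s\in\mathcal B$ again. By Lemma \ref{l:dom} and its proof, $g_s(0)$ and $g_s(\infty)$ are $\nu$-integrable. Integrating in $s$ gives (1), with $\beta_j'=(1-\frac{d\nu'}{d\nu}\circ A_j)\beta_j$.

The function $X_j$ is constant exactly when $\nu'\ge\nu_j$, $\omega=0$, and $g_s$ is constant for $\nu'$-almost every $s$. The last condition says that $\nu'$ lives on $(a_j^-,a_j^+)$ and that $Z_j$ is a M\"obius map. By \eqref{alpha}, $Z_j$ is a M\"obius map exactly when $\bm_j$ is Lebesgue measure on an interval. This proves (2).

Continuity in (3) follows from Lemma \ref{l:dom} by dominated convergence. Let $(a,t)$ precede $(a',t')$ in $\gamma_0$. When $z$ changes from $e^a$ to $e^{a'}$, the integrand $z/(e^{-s}+z)$ does not decrease, and neither does $z/(e^s-z)$ for $s\notin[a,a']$. For $s=A_j(p)$ with the block $j$ between the two points, the latter decreases by at most $1/(pA_j'(p))$, because $g_s(\infty)\ge g_s(0)$. Hence $X$ increases by at least $t'-t-\sum|\beta_j|\ge0$, where the sum is over the blocks in between.
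\end{proof}

Since $V_j\in\mathcal B$, this lemma also proves the properties of $V$ stated before Theorem \ref{t:schur}.

By \eqref{rep}, $X_j(\zeta)=X_j(0)+\zeta G_\sigma(\zeta)$ for a finite positive measure $\sigma$ on $\RR\setminus\{0\}$. A holomorphic self-map of $\HH$ other than the identity has a \emph{Denjoy--Wolff point}: its fixed point in $\HH$ if there is one, and otherwise the boundary point to which its iterates converge. By a theorem of Heins \cite{He} (see also \cite{BBH}), this point depends continuously on the map.

\begin{lemma}\label{l:root}
Let $\sigma\neq0$ be a finite positive measure on $\RR\setminus\{0\}$, and let $r\in\RR$. The equation $\zeta G_\sigma(\zeta)=r$ has at most one root in $\HH$, counted with multiplicity, and has none unless $0<r<|\sigma|$. For such $r$, the Denjoy--Wolff point of $r/G_\sigma$ is neither $0$ nor $\infty$.
\end{lemma}

\begin{proof}
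At a root, $\int p|\zeta-p|^{-2}\sigma(dp)=0$. Hence $r=\int|\zeta|^2|\zeta-p|^{-2}\sigma(dp)>0$ and $|\sigma|-r=\int p^2|\zeta-p|^{-2}\sigma(dp)>0$. The roots are the fixed points of the self-map $F=r/G_\sigma$ of $\HH$. Along the imaginary axis, $F(\zeta)/\zeta$ tends to $r/|\sigma|<1$ at $\infty$, and to $\infty$ at $0$. So $F$ is not the identity, and neither point is its Denjoy--Wolff point. The Schwarz lemma gives uniqueness and simplicity of the root.
\end{proof}

\subsection{The Burgers equation}

Fix $\kappa\in(0,1]$, and put $\tau_1=|\omega^\kappa|$, $\tau_2=\tau_1+\kappa$ and $\tau_3=\tau_1+1$. Let $\log y(\tau)$ on $(0,\tau_1)$, and $\log x(\tau)$ on $(\tau_1,\tau_2)$ and on $(\tau_2,\tau_3)$, be the increasing functions that push Lebesgue measure to $\omega^\kappa$, $\nu^\kappa$ and $\nu-\nu^\kappa$, respectively. Define
\[
\phi_\tau(z)=\begin{cases}1+y(\tau)z,&\tau<\tau_1,\\ (z-x(\tau))^{-1},&\tau>\tau_1,\end{cases}
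\qquad R_\tau(z)=\int_0^\tau\frac{z\phi_s'(z)}{\phi_s(z)}\,ds .
\]
On the closed upper half-plane we take $\arg\phi_\tau\in[0,\pi]$ in the first case, and $\arg\phi_\tau\in[-\pi,0]$ in the second. Lemma \ref{l:rep} applies to $R_\tau$, and gives functions $X_{j,\tau}$ and $X_\tau$. Note that $R_{\tau_2}=R^\kappa$.

A perturbation will keep the roots away from the real axis. Let $\sigma_j=\beta_j+\eta_j'$, with $\eta_j'$ taken at $\tau=\tau_3$, and put
\[
Y_j(\zeta)=\sum_{l<j}|\sigma_l|+\int\frac\zeta{\zeta+\ii p}\,\sigma_j(dp).
\]
At a point of $\gamma_0$, let $Y$ be the sum of $|\sigma_l|$ over the preceding blocks. With $Y=Y_j$ on the $j$th arc, $Y$ is continuous and nondecreasing on $\gamma$. For $0<\eps\le1$ let $X^\eps_{j,\tau}=X_{j,\tau}+\eps Y_j$ and $X_\tau^\eps=X_\tau+\eps Y$.

\begin{lemma}\label{l:arc}
The set where $X^\eps_{j,\tau}$ is real is an analytic arc from $0$ to $\infty$ in the cone $\Im\zeta\ge\frac\eps2|\Re\zeta|$. It is mapped bijectively onto the interval $E^\eps_{j,\tau}=(X^\eps_{j,\tau}(0),X^\eps_{j,\tau}(\infty))$.
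\end{lemma}

\begin{proof}
For $\Re\zeta>0$, formula \eqref{rep} gives
\[
\Im X^\eps_{j,\tau}(\zeta)\le\Big(\Im\zeta-\frac\eps2\Re\zeta\Big)\int\frac{p\,\sigma_j(dp)}{|\zeta|^2+p^2}.
\]
So the imaginary part is negative to the right of the cone. In the same way it is positive to the left. The set is therefore nonempty and lies in the cone. Lemma \ref{l:root} applies, because $1/(\zeta+\ii p)$ is the Cauchy transform of a Cauchy distribution. Thus $X^\eps_{j,\tau}$ maps the set injectively, with nonzero derivative, onto an open subset of $E^\eps_{j,\tau}$. Within the cone, $X^\eps_{j,\tau}$ tends to the endpoints of this interval at $0$ and $\infty$. So the image is also closed in the interval.
\end{proof}

Take $W$ large, and let $\mathcal D=[-W,W]\times[0,\tau_3]$. We define a function $a^\eps(\chi,\tau)$ on $\mathcal D$ as follows.
\begin{itemize}
\item If $\chi\in E^\eps_{j,\tau}$, it is $A_j(\zeta^\eps)$, where $X^\eps_{j,\tau}(\zeta^\eps)=\chi$.
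\item If $\chi\in X_\tau^\eps(\gamma_0)$, it is the coordinate $a$ of the first point of $\gamma_0$ where $X^\eps_\tau=\chi$.
\item To the left of all these values it is $-M$, and to the right it is $M$.
\end{itemize}
Put $z^\eps=\exp a^\eps$ and $\rho^\eps=\frac1\pi\Im a^\eps$. Let $\Sigma$ be the union of the $a$-coordinates of $\gamma_0$ and the images of the cone under the $A_j$. It is a compact subset of $\{0\le\Im a<\pi\}$, and it meets none of the real intervals $(a_j^-,a_j^+)$.

\begin{proposition}\label{p:burgers}
If $f$ is holomorphic near $\Sigma$ and $\varphi$ is a polynomial, then
\begin{equation}\label{key}
\int_{-W}^Wf(a^\eps(\chi,\tau))\varphi'(\chi)\,d\chi=f(M)\varphi(W)-f(-M)\varphi(-W)-\int_\gamma\varphi(X_\tau^\eps)f'(a)\,da .
\end{equation}
Moreover $\log\phi_\tau(z^\eps)\in L^1(\mathcal D)$, and in the sense of distributions
\begin{equation}\label{burgers}
\partial_\tau\log z^\eps+\partial_\chi\log\phi_\tau(z^\eps)=0 .
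\end{equation}
\end{proposition}

\begin{proof}
The part of the left side of \eqref{key} over $E^\eps_{j,\tau}$ is the integral of $f(A_j)\,d\varphi(X^\eps_{j,\tau})$ along the arc of Lemma \ref{l:arc}. By Cauchy's theorem we may move this arc to the imaginary axis, since $\zeta\,\partial_\zeta X^\eps_{j,\tau}$ tends to $0$ at both ends of the cone. The function $X_\tau^\eps$ is continuous and of bounded variation on $\gamma$, by Lemma \ref{l:rep}. Summing over $j$ and adding the part over $X_\tau^\eps(\gamma_0)$, we get the Stieltjes integral $\int_\gamma f(a)\,d\varphi(X^\eps_\tau)$. Add the two outer intervals and integrate by parts to obtain \eqref{key}.

Let $f_\tau(a)=\log\phi_\tau(e^a)$. For almost every $\tau>\tau_1$, the point $\log x(\tau)$ lies in some $(a_j^-,a_j^+)$. So $f_\tau$ is holomorphic near $\Sigma$ for almost every $\tau$. By Lemma \ref{l:dom}, $\sup_\gamma|f_\tau'|$ is integrable in $\tau$. On each of the ranges $\tau<\tau_1$ and $\tau>\tau_1$, the real part of $f_\tau(a^\eps)$ is bounded on one side, and its imaginary part is bounded. Thus \eqref{key} with $\varphi(\chi)=\chi$ proves integrability.

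Now let $\psi=\varphi'$ vanish at $\pm W$. We have $\partial_\tau X_\tau^\eps=f_\tau'(a)$ on $\gamma$. Apply \eqref{key} to $(a,\varphi)$ and then to $(f_\tau,\psi)$. This gives, for almost every $\tau$,
\[
\frac d{d\tau}\int a^\eps\psi\,d\chi=-\int_\gamma\psi(X_\tau^\eps)f_\tau'(a)\,da=\int f_\tau(a^\eps)\psi'\,d\chi ,
\]
and the function being differentiated is absolutely continuous. Approximation in $C^1$ by such polynomials $\psi$ gives \eqref{burgers}.
\end{proof}

\begin{lemma}\label{l:eps}
Fix $\tau>0$ and let $\eps\to0$. If $X_{j,\tau}$ is nonconstant and $X_{j,\tau}(\zeta)=\chi$ with $\zeta\in\HH$, then $a^\eps(\chi,\tau)\to A_j(\zeta)$. On the set of the remaining $\chi$, the function $\rho^\eps(\cdot,\tau)$ converges in measure to a function with values in $\{0,1\}$.
\end{lemma}

\begin{proof}
Let $E_j=(X_{j,\tau}(0),X_{j,\tau}(\infty))$. Since $\sum_j|\sigma_j|<\infty$, the measure of $\bigcup_jE_{j,\tau}^\eps\setminus\bigcup_jE_j$ tends to $0$. Hence $\rho^\eps\to0$ in measure off $\bigcup_jE_j$.

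Let $\chi\in E_j$. For small $\eps$ the root $\zeta^\eps$ exists and is continuous in $\eps$. By Lemma \ref{l:root} and Heins' theorem, it converges to a point $\zeta\notin\{0,\infty\}$, and $\zeta\in\HH$ exactly when $X_{j,\tau}=\chi$ has a root. This proves the first claim. If $\zeta>0$, then $\rho^\eps\to0$.

If $\zeta<0$, then $R_\tau(z^\eps)\to\chi-B_j(-\zeta)\in\RR$. As $\Im R_\tau>0$ on $\HH$, the cluster set of $z^\eps$ is a connected compact subset of $\RR\cup\{\infty\}$. The function $R_\tau$ is analytic and nonconstant near $0$ and near $\infty$. So a cluster set containing one of these points contains no other point, and then $|\Re a^\eps|\to\infty$. By \eqref{key} with $f(a)=a^2$, the integral $\int(\Re a^\eps)^2d\chi$ is bounded uniformly in $\eps$. By Fatou's lemma, this case occurs only for a null set of $\chi$. Otherwise the cluster set lies in $(0,\infty)$ or in $(-\infty,0)$, and $\rho^\eps$ tends to $0$ or $1$.
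\end{proof}

\section{Limit of the counting measure}\label{s:limit}

In this section, we prove Theorem \ref{t:shape} and complete the proof of Theorem \ref{t:chain}. We first rearrange the rows so that only uniform lozenge tilings, with a linear tilt, are involved.

Let $k=\lfloor\kappa N\rfloor$. By the branching and Pieri rules, the probability that $\mu^{(k)}=\mu$ is proportional to $c_\mu s_\mu(x_{k+1},\dots,x_N)$, where
\[
\sum_\mu c_\mu s_\mu(u)=s_\lambda(x_1,\dots,x_k,u)\prod_{i\le k,\ i\in I_2}\ \prod_{l=1}^{N-k}(1+y_iu_l).
\]
The same rules show that this law also arises from the following sequence of partitions. Starting from $\lambda$, add all the vertical strips with weights $y_i$, $i\le k$. Then remove horizontal strips with weights $x_1,\dots,x_k$, and finally with weights $x_{k+1},\dots,x_N$. Within each of the three groups, sort the weights in increasing order.

Let $H(l,i)$ be the number of particles at positions $\ge l$ after $i$ steps. Adding a vertical strip means $H(l,i)\le H(l,i+1)\le H(l-1,i)$. Removing a horizontal strip means $H(l,i)-1\le H(l,i+1)\le H(l+1,i)$. So in each of these two stages, $H$ is the height function of a lozenge tiling.

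For a function $h$ on $\mathcal D$, write $(\rho,J)=(-h_\chi,h_\tau)$. The three lozenge densities are
\[
(p_1,p_2,p_3)=\begin{cases}(J,\ \rho-J,\ 1-\rho),&\tau<\tau_1,\\ (-J-\rho,\ \rho,\ 1+J),&\tau>\tau_1 .\end{cases}
\]
Let $\mathcal H$ be the compact set of Lipschitz functions with $p_1,p_2,p_3\ge0$ almost everywhere and
\[
h(\chi,0)=\bm([\chi,\infty)),\qquad h(-W,\tau)=\min(1,\tau_3-\tau),\qquad h(W,\tau)=h(\chi,\tau_3)=0 .
\]
Put $\ent=-\frac1\pi\sum_i\int_0^{\pi p_i}\log(2\sin s)\,ds$. Let $F_\tau(\rho,J)=\ent+p_1\log w(\tau)$, where $w=y$ for $\tau<\tau_1$ and $w=x$ for $\tau>\tau_1$. Finally, let $\mathcal E(h)=\iint_{\mathcal D}F_\tau(\rho,J)$.

\begin{lemma}\label{l:var}
The functional $\mathcal E$ attains its maximum on $\mathcal H$. For every $\delta>0$ there is $c>0$ such that, for large $N$, the function $N^{-1}H(N\chi,N\tau)$ is uniformly within $\delta$ of a maximizer with probability at least $1-e^{-cN^2}$.
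\end{lemma}

\begin{proof}
We use the variational principle for lozenge tilings, \cite[Theorem 4.3]{CKP} and \cite[Lectures 5--8]{Go}, in the following form. The functional $\iint\ent$ is upper semicontinuous. Fix extendable boundary heights close to those of $h$. Then the number of height functions that are within $\delta$ of $h$ after rescaling is $\exp(N^2(\iint\ent+o(1)))$, where $o(1)\to0$ as $N\to\infty$ and then $\delta\to0$.

Apply this to each stage. Their common row has $e^{O(N)}$ configurations, which gives the upper bound for the two stages together. For the lower bound we need one configuration close to a given $h\in\mathcal H$, whose common row we then fix. To obtain it, round $Nh$ down. Then take the maximum with the lowest configuration, and the minimum with the highest configuration, having the prescribed boundary values.

The size of each strip is, up to a deterministic constant, the number of lozenges of the first type in its row. So the logarithm of the weight is $N^2\iint p_1\log w+o(N^2)$, up to a constant. This functional is continuous on $\mathcal H$, because $\log w$ has bounded variation. The lemma follows by compactness.
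\end{proof}

\begin{lemma}\label{l:plane}
Let $\Im z\ge0$, where $z$ is neither $0$ nor a zero or pole of $\phi_\tau$. Put $(\rho_z,J_z)=\frac1\pi(\arg z,\arg\phi_\tau(z))$. For every admissible $(\rho,J)\neq(\rho_z,J_z)$,
\[
F_\tau(\rho,J)<F_\tau(\rho_z,J_z)+(\rho-\rho_z)\log|\phi_\tau(z)|-(J-J_z)\log|z| .
\]
\end{lemma}

\begin{proof}
For $z\in\HH$, the numbers $\pi p_i$ at $(\rho_z,J_z)$ are the angles of the triangle with vertices $0$, $z$, and $-1/y(\tau)$ or $x(\tau)$. Every interior slope arises in this way. The law of sines gives $\nabla F_\tau=(\log|\phi_\tau(z)|,-\log|z|)$. The claim follows because $\ent$ is concave, and strictly concave in the interior of the triangle of slopes.

For real $z$ the weak inequality follows by continuity, and the set where equality holds is convex. It contains no interior slope, since $|z|$ and $|\phi_\tau(z)|$ determine $z$. It contains no point of an open side, where the inward derivative of $F_\tau$ is infinite. So it is a single vertex.
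\end{proof}

\begin{proposition}\label{p:max}
The maximizer $h$ of $\mathcal E$ is unique. It is the uniform limit, as $\eps\to0$, of $h^\eps(\chi,\tau)=\int_\chi^W\rho^\eps(s,\tau)\,ds$.
\end{proposition}

\begin{proof}
By the imaginary part of \eqref{burgers}, $h^\eps$ is Lipschitz with slope $(\rho_{z^\eps},J_{z^\eps})$. The real part gives
\[
\iint_{\mathcal D}\big(g_\chi\log|\phi_\tau(z^\eps)|+g_\tau\log|z^\eps|\big)=0
\]
for every Lipschitz function $g$ vanishing on $\partial\mathcal D$. By Lemma \ref{l:plane}, $h^\eps$ is therefore the unique maximizer of $\mathcal E$ among admissible functions with its own boundary values.

We compute these boundary values. By \eqref{key} with $f(a)=a$,
\begin{equation}\label{mom}
\lim_{\eps\to0}\int\rho^\eps(\chi,\tau)\varphi'(\chi)\,d\chi=-\frac1\pi\sum_j\Im\int_0^{\ii\infty}\varphi(X_{j,\tau})A_j'\,d\zeta .
\end{equation}
At $\tau=0$, the $j$th term is
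\[
-\frac1{2\pi\ii}\int\alpha_j(dq)\int_{-\ii\infty}^{\ii\infty}\frac{q\,\varphi(B_j(-\zeta))}{(\zeta+q)^2}\,d\zeta=\int\varphi'(B_j(q))\,qB_j'(q)\,\alpha_j(dq)=\int\varphi'\,d\bm_j ,
\]
by the residue at $\zeta=-q$. So $h^\eps(\chi,0)\to\bm([\chi,\infty))$ uniformly. On the right side of $\mathcal D$ we have $h^\eps=0$. Near the left side $z^\eps=e^{-M}$, so $h^\eps_\tau$ is $0$ for $\tau<\tau_1$ and $-1$ afterwards. On the top side, $h^\eps$ is monotone between two values that tend to $0$. Thus, for any maximizer $h\in\mathcal H$, the number $\delta=\max_{\partial\mathcal D}|h-h^\eps|$ tends to $0$.

Let $h_1=\min(h,h^\eps+\delta)$ and $h_2=\max(h,h^\eps+\delta)$. Then $h_1\in\mathcal H$ and $\mathcal E(h_1)+\mathcal E(h_2)=\mathcal E(h)+\mathcal E(h^\eps)$. Hence $\mathcal E(h_2)\ge\mathcal E(h^\eps)$. As $h_2$ has the boundary values of $h^\eps+\delta$, it equals $h^\eps+\delta$. So $h\le h^\eps+\delta$, and in the same way $h\ge h^\eps-\delta$.
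\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shape}]
Lemma \ref{l:var} and Proposition \ref{p:max} give the convergence in (1), with $\bm^\kappa$ the weak limit of $\rho^\eps(\chi,\tau_2)d\chi$. Formula \eqref{moments} is \eqref{mom} at $\tau=\tau_2$.

For $\zeta\in\HH$, the function $\kappa\mapsto\Im X_j^\kappa(\zeta)$ is continuous, strictly increasing, and negative at $0$. If $j$ is idle, then $X_j^\kappa$ is a real constant for one value of $\kappa$, and takes no real value for the others. If $j$ is not idle, then $X_j^\kappa$ is never constant, by Lemma \ref{l:rep}(2). Part (2) now follows from Lemmas \ref{l:rep}(3), \ref{l:root} and \ref{l:eps}.

If $j$ is not idle, then $X_j^1$ is a nonconstant member of $\mathcal B$, so $\Im X_j^1(\zeta)>0$. Each $\zeta\in\HH$ therefore determines exactly one point $(\chi,\kappa)\in\LL$, and does so continuously. By (2), these maps are injective and have disjoint images. Invariance of domain gives (3).
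\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{t:chain}]
Chains do not depend on the $y_i$, so we may take $\kappa=1$ and $\omega^1=\delta_0$. No $X_{j,\tau}$ is then constant. As in the last proof, the equation $X_{j,\tau}(\zeta)=\chi$ identifies $\HH$ with an open set $\Omega_j\subset\mathcal D$. By Lemma \ref{l:eps} and Proposition \ref{p:max}, the slope of $h$ is $(\rho_z,J_z)$ with $z=Z_j(\zeta)$ almost everywhere on $\Omega_j$. Almost everywhere off these sets, $\rho\in\{0,1\}$.

The maximizer $h$ does not depend on the chain. So, given a second chain, each $\Omega_j$ meets some $\tilde\Omega_l$, and conversely. On the intersection the slope determines $z$. Hence $A_j(\zeta)=\tilde A_l(\tilde\zeta)$ there, and $T_j(\zeta)=\chi-R_\tau(z)=\tilde T_l(\tilde\zeta)$.

If $\tilde\zeta$ tends to a point of $[0,\infty]$ within the first quadrant, then $\Im\tilde A_l\to0$. If it tends to a point of $[-\infty,0]$ within the second quadrant, then $\Im\tilde T_l\to0$. Since $A_j$ and $T_j$ are nonreal on $\HH$, no point of $\Omega_j$ lies on $\partial\tilde\Omega_l$. By connectedness and symmetry, $\Omega_j=\tilde\Omega_l$. The homeomorphism $\zeta\mapsto\tilde\zeta$ carries $A_j$ to $\tilde A_l$, so it is holomorphic.
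\end{proof}

\section{Asymptotics of Schur polynomials at a general point}\label{s:schur}

In this section, we deduce Theorem \ref{t:schur} from Theorem \ref{t:shape}, and then treat weights with large ratios. We need the result for equal variables, \cite[Theorem 2]{GM}; see also \cite{GP} and \cite[Theorem 4.2]{BG}. Let $\mu\in\GT^+_{N'}$ with $N'/N\to c>0$ and $\mu_1=O(N)$, and let the counting measure of $\mu$ converge to $\sigma$. For real $u$ near $1$,
\begin{equation}\label{uniform}
\frac1N\log\frac{s_\mu(u,1^{N'-1})}{s_\mu(1^{N'})}\longrightarrow\int_0^{\log u}\Big(G_\sigma^{-1}(a)-\frac c{1-e^{-a}}\Big)da ,
\end{equation}
where $G_\sigma$ is inverted near $\infty$.

\begin{proof}[Proof of Theorem \ref{t:schur}]
Changing finitely many variables does not change $\nu$. We may thus change them one at a time and assume $k=1$. Take $I_2=\emptyset$. Choose $N'\sim cN$ of the variables, with $0<c<1$, and place them last. Suppose their limiting measure $\nu''$ is supported in a compact interval $I\subset(a_j^-,a_j^+)$. Let $\mu=\mu^{(N-N')}$, and let $\sigma$ be the limit of its counting measure.

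In \eqref{moments} we have $X_l^{1-c}=V_l+S(A_l)$, where $S(a)=\int\frac{\nu''(ds)}{1-e^{s-a}}$. Write each term as an integral over the whole imaginary axis, and close the contour to the right. The only singularities there are on $A_j^{-1}(I)$, in the block $j$. Hence
\begin{equation}\label{residue}
\int\chi^r\,\sigma(d\chi)=\frac1{2\pi\ii(r+1)}\oint_I(V(a)+S(a))^{r+1}\,da ,
\end{equation}
where the contour goes counterclockwise around $I$.

In case (a), choose $N'$ copies of $x_1$, including the first variable. Then $\nu''=c\,\delta_{\log x_1}$. By Lagrange inversion, \eqref{residue} says that $G_\sigma(V(a)+S(a))=a-\log x_1$. The ratio in \eqref{schur} is the expectation of $s_\mu(u_1,1^{N'-1})/s_\mu(1^{N'})$. This quantity is $e^{O(N)}$ uniformly, while deviations from $\sigma$ have probability at most $e^{-c'N^2}$. So \eqref{uniform} gives \eqref{schur}.

In case (b), let $v_N(a)=\frac1N\partial_a\log s_\lambda(e^a,x_2,\dots,x_N)$, which lies in $[0,C]$. It suffices to show that $v_N(a)\to V(a)$ at each continuity point of $V$ in the interior of $\supp\nu$. Take $I$ as above, to the left of $a$ and close to it, with $0<\nu(I)<1$ and $\nu(\partial I)=0$. Choose the variables $x_i$, $i\ge2$, with $\log x_i\in I$.

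The function $\log s_\lambda$ is symmetric and convex in the logarithms of the variables. So its derivative in $a$ is at least its derivative in each chosen $\log x_i$. The sum of the latter derivatives is $\mathbb E|\mu|$. By \eqref{residue} with $r=1$,
\[
\frac{\mathbb E|\mu|}{N^2}\longrightarrow\int\chi\,\sigma(d\chi)-\frac{\nu(I)^2}2=\int_IV\,d\nu .
\]
Therefore $\liminf v_N(a)\ge\inf_IV$. Intervals to the right of $a$ give the matching upper bound.
\end{proof}

The next statement connects bounded weights with the regime of \cite{Li}. It refines the leading term argument of that paper.

\begin{proposition}\label{p:large}
Let $n$ divide $N$. Let the $x_i$ have period $n$ and values $\xi_1<\dots<\xi_n$, which may depend on $N$ in any way. Let $\lambda$ take a fixed number of values, with $\lambda_1\le CN$ and counting measure converging to $\bm$. Suppose that the $n$ groups of $N/n$ consecutive particles are at distance at least $cN$ from each other. There is a constant $\varrho_0$ such that, if all $\xi_{i+1}/\xi_i\ge\varrho_0$, then \eqref{schur} holds uniformly for complex $u_1,\dots,u_k$ near $1$, with
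\[
V(a)=G_{\bn_i}^{-1}(a-\log\xi_i)-\frac1n\sum_{l=1}^n\frac{e^a}{e^a-\xi_l}\qquad\text{for $a$ near }\log\xi_i .
\]
In particular, \cite[Theorem 2.9]{Li} holds whenever the ratios tend to infinity, at any speed.
\end{proposition}

\begin{proof}
Let $N'=N/n$, and let $w^{(i)}$ be the list of variables equal or close to $\xi_i$. Laplace expansion of the numerator of $s_\lambda$, as in \cite[Proposition 3.4]{Li}, gives
\[
s_\lambda(w)\prod_{i<l}\ \prod_{z\in w^{(i)},\,z'\in w^{(l)}}(z'-z)=\sum_{(S_1,\dots,S_n)}\pm\prod_i\xi_i^{\sum_{\ell\in S_i}\ell-\binom{N'}2}\,s_{\mu(S_i)}(w^{(i)}/\xi_i).
\]
The sum is over the divisions of the particles into $n$ sets of size $N'$, and $\mu(S)$ is the partition whose particles form $S$. The leading term is the one where $S_i$ is the $i$th group from the left.

There are at most $(nN)^D$ terms with $D$ misplaced particles. By the gap condition, the power of the $\xi_i$ in such a term is at most $\varrho_0^{-cND/2}$ times that of the leading term. By Weyl's formula, replacing one particle multiplies $s_{\mu(S)}(1^{N'})$ by at most $\max_j(C'N)^{N'}/(j!\,(N'-1-j)!)\le e^{C''N}$. Replacing $1^{N'}$ by $w^{(i)}/\xi_i$ multiplies its modulus by at most $e^{O(N)}$. For the leading term, \cite[Theorem 4.2]{BG} says that \eqref{uniform} holds additively in finitely many complex variables, uniformly near $1$. So for large $\varrho_0$ the sum is $1+O(e^{-N})$ times its leading term, and the formula follows.
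\end{proof}

\section{Frozen Boundary}\label{s:frozen}

In this section, the weights are periodic. We prove Theorems \ref{t:threshold} and \ref{t:cloud}, and illustrate them by two examples.

\begin{proof}[Proof of Theorem \ref{t:threshold}]
Each atom of $\nu$ belongs to one block, so there are at most $n$ blocks. There are exactly $n$ if and only if the $i$th block carries $(\theta_i\delta_{\log\xi_i},\bn_i)$ for each $i$. We first describe all blocks carrying this pair.

After scaling $\zeta$, such a block has $\beta=r\delta_1$ with $r=b^+-b^-$. Then
\[
qB'(q)=\frac{rq}{(q+1)^2},\qquad T(\zeta)-B(q)=\frac{r(\zeta+q)}{(\zeta-1)(q+1)} .
\]
Integrating the quotient of these against $\alpha$ gives $G_{\bn_i}(T(\zeta))=A(\zeta)-A(1)$. That is,
\begin{equation}\label{one}
A=\log\xi_i+G_{\bn_i}\circ T,\qquad a^\pm=\log\xi_i+G_{\bn_i}(b^\pm).
\end{equation}
Conversely, let $\bn_i$ live on $(b^-,b^+)$, with both values $G_{\bn_i}(b^\pm)$ finite. Define $B$ as above, and define $\alpha$ by $B_*(qB'(q)\alpha)=\bn_i$. Then $|\alpha|=G_{\bn_i}(b^+)-G_{\bn_i}(b^-)<\infty$, and we obtain such a block.

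Suppose these blocks form a chain. Put $t=b_i^+\le b_{i+1}^-$. Since $G_{\bn_{i+1}}$ decreases to the left of its support, $a_i^+\le a_{i+1}^-$ gives
\[
\log\frac{\xi_{i+1}}{\xi_i}\ge G_{\bn_i}(t)-G_{\bn_{i+1}}(t)=\int\frac{(\bn_i+\bn_{i+1})(ds)}{|t-s|}\ge\Delta_i .
\]
Conversely, under \eqref{threshold} we get a chain by taking $b_i^+=b_{i+1}^-$ to be a minimizer in the definition of $\Delta_i$. The description of $\LL_i$ follows from \eqref{one}, since $T$ maps $\HH$ onto the lower half-plane.

Finally, the first estimate in the proof of Lemma \ref{l:dom}, with $A$ and $B$ exchanged, shows that for any chain
\begin{equation}\label{ends}
\int\frac{\bm(ds)}{|b_j^\pm-s|}\le\sum_l|\alpha_l|<\infty .
\end{equation}
If there are two or more blocks, then $b_1^+$ separates some $\bn_i$ from $\bn_{i+1}$, and so $\Delta_i<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cloud}]
By \eqref{ends}, the points $b_j^\pm$ lie outside $\supp\bm$. So $\bm_j$ consists of whole intervals. By \eqref{alpha}, $\alpha_j$ equals $dq/q$ on $s_j$ compact intervals $[q_l,q_l']$, and
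\[
Z_j(\zeta)=e^{a_j^-}\prod_{l=1}^{s_j}\frac{q_l'(\zeta+q_l)}{q_l(\zeta+q_l')} .
\]
Thus $P_j$ is a real rational function of degree $d=(n+m)s_j$ that preserves $\HH$. All preimages of points of $\RR\cup\{\infty\}$ under it are real and simple. The poles of $T_j$ are simple and are among those of $P_j$.

Write $P_j=u/w$ and $T_j=v/w$, where $u,v,w$ are forms of degree $d$ and $u,w$ are coprime. The lines $w\chi-u\kappa-v=0$ form a rational curve $C^\vee$ in the dual plane. A nonreal $\zeta$ is determined by its line, by Theorem \ref{t:shape}(2). So $C^\vee$ has degree $d$.

A real line in the dual plane is a point of the original projective plane. For a finite point $(\chi,\kappa)$, its intersections with $C^\vee$ are the roots of $T_j+\kappa P_j=\chi$. For $0<\kappa<1$, at most two roots are nonreal, counted with multiplicity, by Lemma \ref{l:root}. For other $\kappa$ all roots are real, since $\Im(T_j+\kappa P_j)$ does not vanish on $\HH$. For a point at infinity the intersections are the preimages under $P_j$ of a point of $\RR\cup\{\infty\}$, and all of them are real. Hence $C^\vee$ is winding, with the line at infinity as its center.

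The homeomorphism $\HH\to\LL_j$ sends $\zeta$ to the intersection of the lines with parameters $\zeta$ and $\bar\zeta$. The Wronskian of $u$ and $w$ has no real zero, so this map extends continuously to $\RR\cup\{\infty\}$. There it gives the point \eqref{param} of the envelope. Therefore $\partial\LL_j$ is the dual curve of $C^\vee$.

It remains to decide when $n$ curves are disjoint. If $\Delta_i$ is finite, its minimizer $t$ lies strictly inside a gap of $\supp\bm$. If the inequalities \eqref{threshold} are strict, we can therefore choose a chain with $b_i^+<b_{i+1}^-$ for all $i$. By the proof of Lemma \ref{l:rep}(3), on each level the closures of $\LL_i$ and $\LL_{i+1}$ are then at least $b_{i+1}^--b_i^+$ apart. If equality holds for some $i$, the functions $\xi_ie^{G_{\bn_i}}$ and $\xi_{i+1}e^{G_{\bn_{i+1}}}$ have the same value and the same derivative at $t$. By \eqref{one} and \eqref{param}, the two curves then have a common point.
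\end{proof}

\begin{example}
Let $I_2=\emptyset$, $n=2$ and $\theta_1=\theta_2=\frac12$. Let $\bm$ be Lebesgue measure on $[0,\frac12]\cup[1,\frac32]$, which gives the regular hexagon. The minimum defining $\Delta_1$ is attained at $t=\frac34$, and $e^{\Delta_1}=9$. The frozen boundary consists of two ellipses when $\xi_2/\xi_1\ge9$, and these touch at equality. It is one curve of class $4$ when $1<\xi_2/\xi_1<9$. This agrees with the transition found in \cite{CDKL}.
\end{example}

\begin{example}
The examples of period two in \cite{Li} have $\theta_1=\theta_2=\frac12$, and $\bm$ is Lebesgue measure on
\[
[0,\tfrac16]\cup[\tfrac{13}6,\tfrac73]\cup[\tfrac{16}3,\tfrac{11}2]\cup[\tfrac{17}2,\tfrac{35}4]\cup[\tfrac{51}4,13].
\]
Taking $t=7$ gives
\[
e^{\Delta_1}\le\frac{42}{41}\cdot\frac{29}{28}\cdot\frac{10}9\cdot\frac76\cdot\frac{24}{23}<\frac32 .
\]
So the fixed ratio $\xi_2/\xi_1=\frac32$ already produces two disjoint cloud curves, for any periodic arrangement of rows of squares and any weights on them.
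\end{example}

\end{document}
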